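\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{transfer}{Transfer Algorithm}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\calo{{\mathcal O}}
\newcommand\cale{{\mathcal E}}
\newcommand\calk{{\mathcal K}}
\newcommand\cali{{\mathcal I}}
\newcommand\bq{{\mathbf q}}
\newcommand\eps{\varepsilon}
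\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A maximal rank theorem and Hilbert series\\ of general bigraded ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   This note has two parts. In the first we show that multiplication by any
   collection of general forms has maximal rank on the first cohomology of a line
   bundle on $\P^1\times\P^1$ (Theorem A). In the second we settle the conjecture of
   Fr\"oberg and Lundqvist on Hilbert series of general ideals on $\P^1\times\P^1$.
   It holds for any number of forms of the same bidegree and for three forms of
   arbitrary bidegrees, and it fails for four forms of suitable bidegrees (Theorem B).

   \medskip\noindent
   \textbf{Mathematics Subject Classification (2020)}\enspace
   13D40 $\cdot$ 13D02 $\cdot$ 14F17 $\cdot$ 15B05
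\end{abstract}

\section{Introduction}
   A basic question about polynomial equations asks how many independent equations
   of a given degree can be derived from a few general ones. In algebraic terms, one
   asks for the Hilbert function of an ideal generated by general forms. This
   question is tied to decompositions of forms into sums of powers, to the Lefschetz
   properties, to the cost of Gr\"obner basis computations and, in the bigraded
   setting, to the implicitization of tensor product surfaces \cite{SSV14}.

   Let $R=\C[x_0,x_1,y_0,y_1]$ be the bigraded coordinate ring of $\P^1\times\P^1$ and
   let $I=(f_1,\dots,f_r)$ be generated by forms of bidegrees $(a_k,b_k)\neq(0,0)$.
   The \emph{Hilbert function} $h_{i,j}=\dim(R/I)_{i,j}$ is the dimension of the
   cokernel of the map
   \begin{equation}\label{eq:mult}
      \bigoplus_{k=1}^r R_{i-a_k,\,j-b_k}\longrightarrow R_{i,j},\qquad
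      (g_1,\dots,g_r)\longmapsto \sum_{k=1}^r g_kf_k .
   \end{equation}
   By generic freeness, the whole Hilbert function is constant on a dense Zariski open
   set of tuples $(f_1,\dots,f_r)$. For \emph{general} forms we may therefore compute
   it one bidegree at a time. The Euler characteristics of the graded pieces of the
   Koszul complex are the numbers $c_{i,j}$ defined by
   \begin{equation}\label{eq:series}
      \sum_{i,j\geq 0}c_{i,j}\,s^it^j=\frac{\prod_{k=1}^r(1-s^{a_k}t^{b_k})}{(1-s)^2(1-t)^2}.
   \end{equation}

   On $\P^2$, three forms without a common zero have only Koszul syzygies. On
   $\P^1\times\P^1$ this is no longer so, because the line bundles $\calo(m,n)$ can
   have non-zero first cohomology. For three forms, the additional syzygies are the
   kernels of multiplication maps between such cohomology groups, see \cite{CDS07,BDS21}.
   Botbol, Dickenstein and Schenck \cite{BDS21} conjectured that these maps have
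   \emph{maximal rank}, i.e.\ are injective or surjective, for three general forms of
   the same bidegree. We prove this with no restriction on the number of forms or on
   their bidegrees.

\begin{theoremA}
   Let $m,n$ be integers and let $f_1,\dots,f_r$ be general forms of bidegrees
   $(a_1,b_1),\dots,(a_r,b_r)$. Then the map
   $$(f_1,\dots,f_r):\;H^1(\P^1\times\P^1,\calo(m,n))\longrightarrow
     \bigoplus_{k=1}^r H^1(\P^1\times\P^1,\calo(m+a_k,n+b_k))$$
   has maximal rank.
\end{theoremA}

   We return to the Hilbert function. For the standard grading, Fr\"oberg \cite{Fro85}
   predicted that it is obtained by truncating the series of Euler characteristics,
   and he proved this in two variables. The case of three variables is a theorem of
   Anick \cite{Ani86}. Partial results in any number of variables were obtained by
   Hochster and Laksov \cite{HL87} and by Nenashev \cite{Nen17}, among others.
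   In the bigraded setting the truncation is defined by
   $$c^+_{i,j}=\begin{cases}
      c_{i,j} & \text{if } c_{k,l}>0 \text{ for all } 0\leq k\leq i,\ 0\leq l\leq j,\\
      0 & \text{otherwise.}
     \end{cases}$$
   On the basis of computations, Fr\"oberg and Lundqvist \cite{FL18} proposed the
   following counterpart of Anick's theorem, see also \cite{FLOS18}.

\begin{conjecture}
   If $f_1,\dots,f_r\in R$ are general forms, then $h_{i,j}=c^+_{i,j}$ for all $i,j\geq 0$.
\end{conjecture}

   Minimal free resolutions of base point free ideals generated in bidegree $(2,1)$
   were determined by Cox, Dickenstein and Schenck \cite{CDS07} for three forms and by
   Schenck, Seceleanu and Validashti \cite{SSV14} for four forms. The paper \cite{BDS21}
   studies in detail three forms of bidegree $(1,n)$ and relates the maximal rank
   property above to the Conjecture. Our second result decides the Conjecture.

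\begin{theoremB}
   The Conjecture is true in each of the following cases:
   \begin{itemize}
      \item[a)] $r\leq 3$ and the bidegrees are arbitrary (\emph{few generators});
      \item[b)] $r$ is arbitrary and all forms have the same bidegree $(a,b)$, with
         $a,b\geq 1$ (\emph{equigenerated} case).
   \end{itemize}
   For every $r\geq 4$ there are bidegrees, with all $a_k,b_k\geq1$, for which it is false.
\end{theoremB}

   For $r\geq 4$, part b) says that the map \eqref{eq:mult} has maximal rank in every
   bidegree. We do not determine the Hilbert function of four or more forms of unequal
   bidegrees in general, but Corollary \ref{cor:strip} does so in a range of cases.
   Theorem A also gives the Hilbert function of a general complete intersection of two
   curves in $\P^1\times\P^1$, see Corollary \ref{cor:ci}.

\section{A transfer procedure}
   In this section we show how to replace forms of similar degrees in the variables
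   $y_0,y_1$ by forms whose degrees lie far apart. We use the affine coordinates
   $x=x_1/x_0$ and $y=y_1/y_0$. Let $X_p$ be the space of polynomials in $x$ of degree
   less than $p$, let $Y_q$ be the corresponding space in $y$, and let $X_pY_q$ be their
   tensor product. Thus $R_{i,j}=X_{i+1}Y_{j+1}$, and a form of bidegree $(a,b)$ is a
   polynomial of degree at most $a$ in $x$ and at most $b$ in $y$.

   Fix integers $P\geq p\geq 1$ and $Q\geq 1$.

\begin{definition}\label{def:full}
   Let $\bq=(q_1,\dots,q_r)$ be a sequence of integers with $0\leq q_k\leq Q$ and put
   $|\bq|=q_1+\dots+q_r$. The \emph{rank} $\rho(\bq)$ is the largest dimension of a subspace
   $$f_1X_pY_{q_1}+\dots+f_rX_pY_{q_r}\subset X_PY_Q,$$
   where $f_k$ is a form of bidegree $(P-p,Q-q_k)$. Clearly
   $$\rho(\bq)\leq\min\{p\,|\bq|,\,PQ\}.$$
   We call the sequence $\bq$ \emph{full} if equality holds.
\end{definition}

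   By semicontinuity, the dimension $\rho(\bq)$ is attained by general forms.

\begin{transfer}
   As long as the sequence has two entries $q_k,q_l$, $k\neq l$, with
   $Q>q_k\geq q_l>0$, replace them by $q_k+1$ and $q_l-1$.
\end{transfer}

   One such replacement is called a \emph{transfer}. It preserves $|\bq|$ and increases
   $\sum q_k^2$, so the algorithm terminates. Up to order, its output is
   \begin{equation}\label{eq:output}
      (\underbrace{Q,\dots,Q}_{n},h,0,\dots,0),\qquad\text{where } |\bq|=nQ+h,\quad 0\leq h<Q .
   \end{equation}
   Entries equal to zero play no role and may be added or deleted at will.

\begin{example}\label{ex:six}
   Take six forms of bidegree $(5,5)$ and $(i,j)=(7,8)$. Then $P=8$, $p=3$, $Q=9$ and
   $\bq=(4,4,4,4,4,4)$, and \eqref{eq:mult} is a square matrix of size $72$. One run of
   the algorithm is recorded below. The last column counts the transfers made since the
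   previous line.
   $$\begin{array}{cccccc|c}
      q_1&q_2&q_3&q_4&q_5&q_6&\text{transfers}\\ \hline
      4&4&4&4&4&4& \\
      8&0&4&4&4&4&4\\
      9&0&3&4&4&4&1\\
      9&0&3&8&0&4&4\\
      9&0&3&9&0&3&1\\
      9&0&6&9&0&0&3
   \end{array}$$
   The output corresponds to two forms of bidegree $(5,0)$ and one of bidegree $(5,3)$.
   We come back to this matrix in Remark \ref{rem:six}.
\end{example}

\begin{lemma}\label{lem:transfer}
   A transfer does not increase the rank. That is, if $Q>q_1\geq q_2>0$, then
   $$\rho(q_1,q_2,q_3,\dots,q_r)\geq\rho(q_1+1,q_2-1,q_3,\dots,q_r).$$
\end{lemma}
\begin{proof}
   Let $F_1,\dots,F_r$ be forms which attain the rank on the right, and put
   $e=q_1-q_2+1$. We have
   $$\deg_yF_1\leq Q-q_1-1\quad\text{and}\quad \deg_yF_2\leq Q-q_2+1=e+(Q-q_1).$$
   Separating the terms of $F_2$ which contain $y^{Q-q_2+1}$, we write $F_2=y^eg_1-g_2$,
   where $g_k$ has bidegree $(P-p,Q-q_k)$. For $\eps\in\C$ let
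   $$f_1=F_1+\eps g_1,\qquad f_2=y^eF_1+\eps g_2,\qquad f_k=F_k\ \text{ for } k\geq 3 .$$
   Then $f_k$ has bidegree $(P-p,Q-q_k)$ for every $k$, and $y^ef_1-f_2=\eps F_2$.
   Since $y^eY_{q_2-1}\subset Y_{q_1}$, for $\eps\neq0$ the space $\sum_kf_kX_pY_{q_k}$ contains
   $$W_\eps=f_1X_pY_{q_1}+y^{q_2-1}f_2X_p+F_2X_pY_{q_2-1}+\sum_{k\geq3}F_kX_pY_{q_k}.$$
   This is the image of a linear map depending polynomially on $\eps$. Hence
   $\dim W_\eps\geq\dim W_0$ for all but finitely many $\eps$. At $\eps=0$ we have
   $f_1=F_1$ and $y^{q_2-1}f_2=y^{q_1}F_1$, so the first two summands add up to
   $F_1X_pY_{q_1+1}$. Thus $\dim W_0=\rho(q_1+1,q_2-1,q_3,\dots,q_r)$.
\end{proof}

\begin{corollary}\label{cor:transfer}
   If the sequence \eqref{eq:output} is full, then so is $\bq$.
\end{corollary}

\section{A maximal rank theorem}
   All intervals in this section consist of integers. We identify a point
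   $(u,v)\in\Z^2$ with the Laurent monomial $x^uy^v$, and we write $f_\gamma$ for the
   coefficient of a polynomial $f$ at $\gamma\in\Z^2$.

\begin{definition}[Truncated multiplication]
   Let $S,T\subset\Z^2$ be finite sets. We denote by $M_f(S,T)$ the linear map from the
   span of $S$ to the span of $T$ which multiplies by $f$ and then discards the monomials
   outside $T$. Its matrix is $(f_{\tau-\sigma})_{\tau\in T,\,\sigma\in S}$.
\end{definition}

   The matrix does not change if $S$ and $T$ are translated by the same vector. Nor does it
   change if $f$ is multiplied by $x^uy^v$ and $T$ is translated by $(u,v)$.
   We need a standard fact about first order perturbations.

\begin{lemma}\label{lem:first order}
   Let $M_0,M_1$ be linear maps between the same two finite dimensional spaces and let
   $N:\ker M_0\to\coker M_0$ be induced by $M_1$. Then
   $\rk(M_0+\eps M_1)\geq\rk M_0+\rk N$ for general $\eps$. In particular, if $N$ has
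   maximal rank, then so does $M_0+\eps M_1$.
\end{lemma}
\begin{proof}
   In suitable bases
   $M_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
   $M_1=\left(\begin{smallmatrix}A&B\\C&N\end{smallmatrix}\right)$.
   Divide the second block row of $M_0+\eps M_1$ by $\eps$ and let $\eps$ tend to $0$.
   The limit is $\left(\begin{smallmatrix}1&0\\C&N\end{smallmatrix}\right)$.
\end{proof}

   The next statement compares a tall rectangle with a wide one. Both main theorems
   rest on it.

\begin{proposition}\label{prop:core}
   Let $p,q\geq1$ and $a,b\geq0$ be integers and let
   $$S=[0,p)\times[-b,q),\qquad T=[0,p+a)\times[0,q).$$
   Then $M_f(S,T)$ has maximal rank for a general form $f$ of bidegree $(a,b)$.
\end{proposition}
\begin{proof}
   It suffices to find one such form. If $a=0$ or $b=0$, then one of the two rectangles
   contains the other and $f=1$ works. Assume $a,b\geq1$. We compute the kernel and the
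   cokernel for the binomial $1-x^ay^b$, and then we perturb it.

   Let $M_0=M_{1-x^ay^b}(S,T)$ and $\omega=(a,b)$. A \emph{string} is a coset of $\Z\omega$
   in $\Z^2$, ordered in the direction of $\omega$. The map $M_0$ is a direct sum over the
   strings, and a string meets each of $S$ and $T$ in a set of consecutive points.

   \smallskip\noindent
   \textit{Claim 1. A string $\ell$ contributes to $\ker M_0$ if and only if all its points
   $(u,v)$ with $-b\leq v<q$ lie in $S$. Its contribution is then spanned by the sum of
   these monomials.}

   An element of the kernel supported on $\ell$ is a function $c$ on $\ell$ which vanishes
   outside $S$ and satisfies $c_\tau=c_{\tau-\omega}$ for all $\tau\in T\cap\ell$. If
   $\sigma$ and $\sigma+\omega$ lie in $S$, then $\sigma+\omega\in T$. So $c$ is constant on
   $S\cap\ell$. Let $\sigma'$ and $\sigma''$ be the first and the last point of $S\cap\ell$.
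   The constant can be non-zero exactly when $\sigma'\notin T$ and $\sigma''+\omega\notin T$.
   The first condition says that $\sigma'$ has negative second coordinate. The other one says
   that $\sigma''+\omega$ has second coordinate at least $q$. This proves Claim 1.

   \smallskip\noindent
   \textit{Claim 2. A string $\ell$ contributes to $(\coker M_0)^*$ if and only if all its
   points $(u,v)$ with $0\leq u<p+a$ lie in $T$. Its contribution is then spanned by the
   functional which adds the coefficients at these points.}

   A functional supported on $\ell$ and vanishing on the image is a function $\phi$ on $\ell$
   which vanishes outside $T$ and satisfies $\phi_\sigma=\phi_{\sigma+\omega}$ for all
   $\sigma\in S\cap\ell$. If $\tau$ and $\tau+\omega$ lie in $T$, then $\tau\in S$. So $\phi$
   is constant on $T\cap\ell$. Let $\tau'$ and $\tau''$ be the first and the last point of
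   $T\cap\ell$. The constant can be non-zero exactly when $\tau'-\omega\notin S$ and
   $\tau''\notin S$. This means that $\tau'-\omega$ has negative first coordinate and that
   $\tau''$ has first coordinate at least $p$. This proves Claim 2.

   \smallskip
   If $M_0$ is injective or surjective, we are done, so assume that it is neither. Write
   $$p=na+p_0,\quad 0\leq p_0<a,\qquad\qquad q=n'b+q_0,\quad 0\leq q_0<b .$$
   Consider the points of a string in the strip $-b\leq v<q$. The first of them has
   $-b\leq v<0$. Their number is $n'+2$ if this first point has $v<q_0-b$, and $n'+1$
   otherwise. Likewise, in the strip $0\leq u<p+a$ the first point of a string has
   $0\leq u<a$, and the number of points is $n+2$ if it has $u<p_0$, and $n+1$ otherwise.

   On the other hand, a string has at most $n+1$ points in $S$, because $p<(n+1)a$, and at
   most $n'+1$ points in $T$, because $q<(n'+1)b$. By Claim 1 we get $n'\leq n$, and by
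   Claim 2 we get $n\leq n'$. So $n=n'$, and the sets of points in the two Claims have
   exactly $n+1$ elements. Their first points range over
   $$S'=[0,p_0)\times[q_0-b,0)\qquad\text{and}\qquad T'=[p_0,a)\times[0,q_0),$$
   respectively. In this way $S'$ indexes a basis of $\ker M_0$ and $T'$ indexes a basis of
   $(\coker M_0)^*$.

   Let $g$ be a form of bidegree $(a,b)$. In these bases the map
   $N:\ker M_0\to\coker M_0$ induced by $M_g(S,T)$ has entries
   $$N_{\tau,\sigma}=\sum_{k=0}^n\sum_{l=0}^n g_{\tau-\sigma+(l-k)\omega},
     \qquad \tau\in T',\ \sigma\in S'.$$
   We have $\tau-\sigma\in[1,a)\times[1,b)$. Hence $\tau-\sigma$ is an exponent allowed in
   $g$, while its translates by non-zero multiples of $\omega$ are not. Therefore
   \begin{equation}\label{eq:petri}
      N_{\tau,\sigma}=(n+1)\,g_{\tau-\sigma}.
   \end{equation}

   It is well known that such a matrix has maximal rank for general $g$, compare
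   \cite{AFKL96}. Here is the argument. The linear form $\lambda(u,v)=u+av$ is injective on
   $S'$ and on $T'$. Put $g_\gamma=z^{\lambda(\gamma)^2}$. In the expansion of any minor of
   \eqref{eq:petri}, the lowest power of $z$ comes only from the bijection between rows and
   columns which preserves the order given by $\lambda$. This is the rearrangement
   inequality. So for general $z$ no minor vanishes, and by Lemma \ref{lem:first order} we
   can take $f=1-x^ay^b+\eps g$.
\end{proof}

\begin{example}
   Let $a=b=2$ and $p=q=3$, so that $S$ and $T$ have $15$ points each. The kernel of $M_0$ is
   spanned by $y^{-1}+x^2y$. The image of $M_0$ is the hyperplane on which the coefficients
   at $x$ and $x^3y^2$ add up to zero. The product $xy\,(y^{-1}+x^2y)=x+x^3y^2$ is not in this
   hyperplane. Hence $M_f(S,T)$ is invertible for $f=1+\eps xy-x^2y^2$ with $\eps$ general.
\end{example}

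   To pass from one form to several we use the transversality lemma of Ciliberto and
   Miranda \cite{CM98}. We include its short proof. The group $\SL_2$ acts on
   $X_p=H^0(\P^1,\calo(p-1))$.

\begin{lemma}[Ciliberto, Miranda]\label{lem:CM}
   Let $U,F\subset X_p$ be subspaces, with $U$ of codimension $e$. Then
   $\dim(F\cap\gamma U)=\max\{\dim F-e,0\}$ for general $\gamma\in\SL_2$.
\end{lemma}
\begin{proof}
   The Wronskian of a $d$-dimensional subspace of $X_p$ is non-zero, so the orders of
   vanishing of its elements at a general point are $0,\dots,d-1$. After a translation we
   may assume that this holds for $U$ at $x=\infty$. Then $U$ contains polynomials of
   degrees $e,\dots,p-1$. Rescaling $x$, we see that the closure of the orbit of $U$ in the
   Grassmannian contains $x^eX_{p-e}$, and hence every $(x-\xi)^eX_{p-e}$. For general $\xi$
   this space meets $F$ in the stated dimension, by the Wronskian of $F$. The lemma follows
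   by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem A]
   We may assume that the source is non-zero. By the K\"unneth formula, and after
   exchanging the factors if necessary, $(m,n)=(p-1,-q-1)$ with $p,q\geq1$. The forms with
   $b_k\geq q$ have zero target and we omit them. The \v Cech basis of the source consists
   of the monomials in $[0,p)\times[-q,0)$, and that of the $k$-th target consists of the
   monomials in $[0,p+a_k)\times[b_k-q,0)$. After translating by $(0,q)$, the source
   becomes $X_pY_q$ and the $k$-th component of our map becomes
   $$M_{f_k}\bigl([0,p)\times[0,q),\ [0,p+a_k)\times[b_k,q)\bigr).$$
   Let $K_k\subset X_pY_q$ be its kernel and let $t_k=(p+a_k)(q-b_k)$ be the dimension of
   its target. We have to show that
   \begin{equation}\label{eq:goal}
      \dim(K_1\cap\dots\cap K_r)=\max\Bigl\{pq-\sum_kt_k,\,0\Bigr\}.
   \end{equation}

   \smallskip\noindent\textbf{Step 1. Degeneration of one kernel.}
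   Let $q-b_k\leq d\leq q$. Take $f_k=y^{q-d}f'$, with $f'$ general of bidegree
   $(a_k,b_k-q+d)$. Then the restriction of the $k$-th component to $X_pY_d$ is, up to
   translation, the map of Proposition \ref{prop:core} with parameters
   $(p,\,q-b_k,\,a_k,\,b_k-q+d)$ in place of $(p,q,a,b)$. Therefore a general $f_k$ satisfies
   \begin{equation}\label{eq:filtration}
      \dim(K_k\cap X_pY_d)=\max\{pd-t_k,0\}\qquad\text{for all } q-b_k\leq d\leq q .
   \end{equation}
   If $t_k\geq pq$ for some $k$, then $K_k=0$ and we are done. Otherwise write
   $t_k=d_kp+e_k$ with $0\leq e_k<p$, and note that $q-b_k\leq d_k<q$. By
   \eqref{eq:filtration}, the terms of highest degree in $y$ of the elements of $K_k$ span
   $$K_k^0=U_k\,y^{d_k}\oplus X_p\,y^{d_k+1}\oplus\dots\oplus X_p\,y^{q-1},$$
   where $U_k\subset X_p$ has codimension $e_k$.

   The group $G=\SL_2\times\SL_2$ acts on forms and on cohomology, compatibly with
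   multiplication. Let $\Gamma_k$ be the closure, in the Grassmannian of the source, of the
   set of kernels of those $f_k$ for which the $k$-th component is surjective. It is
   irreducible and $G$-invariant. It contains $K_k^0$, which is a limit of $K_k$ under the
   diagonal torus of the second factor. By semicontinuity on
   $\Gamma_1\times\dots\times\Gamma_r$, it suffices to prove \eqref{eq:goal} with each
   $K_k$ replaced by a $G$-translate of $K_k^0$.

   \smallskip\noindent\textbf{Step 2. Reformulation on the line.}
   The $\SL_2$-modules $H^1(\P^1,\calo(-q-1))$ and $H^0(\P^1,\calo(q-1))$ are irreducible of
   dimension $q$, hence isomorphic. An isomorphism preserves weights, so it only rescales
   the basis $1,y,\dots,y^{q-1}$ and does not affect the description of $K_k^0$. We may thus
   regard the source, with its $G$-action, as the space of sections of
   $\cale_0=X_p\otimes\calo_{\P^1}(q-1)$.

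   Fix distinct points $z_1,\dots,z_r\in\P^1$. For any $\gamma_k\in\SL_2$, one translate of
   $K_k^0$ consists of the sections which vanish to order at least $d_k$ at $z_k$ and whose
   Taylor coefficient of order $d_k$ there lies in $\gamma_kU_k$. The intersection of these
   translates is $H^0(\cale_r)$, where
   $$\cale_k=\ker\bigl(\cale_{k-1}(-d_kz_k)\longrightarrow X_p/\gamma_kU_k\bigr).$$
   The arrow is evaluation at $z_k$. It makes sense because $\cale_{k-1}=\cale_0$ near $z_k$.
   Note that $\chi(\cale_r)=pq-\sum_k t_k$.

   \smallskip\noindent\textbf{Step 3. Choice of the translates.}
   A vector bundle on $\P^1$ is \emph{balanced} if the degrees of its line bundle summands
   differ by at most one. A balanced bundle has $h^0=\max\{\chi,0\}$, so it remains to choose
   the $\gamma_k$ in such a way that every $\cale_k$ is balanced. The bundle $\cale_0$ is
   balanced. Assume that
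   $$\cale_{k-1}(-d_kz_k)\cong\calo(c)^u\oplus\calo(c-1)^{p-u},$$
   and let $F\subset X_p$ be the fibre of $\calo(c)^u$ at $z_k$. By Lemma \ref{lem:CM} we can
   choose $\gamma_k$ so that
   $$h^0(\cale_k(-c))=\dim(F\cap\gamma_kU_k)=\max\{u-e_k,0\}.$$
   If $u\geq e_k$, then $h^1(\cale_k(-c))=0$, because $\chi(\cale_k(-c))=u-e_k$. All summands
   of $\cale_k$ then have degree $c-1$ or $c$. If $u<e_k$, then all summands have degree at
   most $c-1$. They have degree at least $c-2$, since $\cale_k$ contains
   $\cale_{k-1}(-(d_k+1)z_k)$ as a subsheaf of full rank. In both cases $\cale_k$ is balanced.
\end{proof}

   As a first application we compute the postulation of a general complete intersection.
   For a finite scheme $Z\subset\P^1\times\P^1$ let $H_Z(i,j)$ be the number of conditions
   which $Z$ imposes on $R_{i,j}$. The study of these functions goes back to Giuffrida,
   Maggioni and Ragusa \cite{GMR92}. Here and below we use that a line bundle on
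   $\P^1\times\P^1$ has at most one non-zero cohomology group.

\begin{corollary}\label{cor:ci}
   Let $Z$ be the intersection of two general curves of bidegrees $(a_1,b_1)$ and
   $(a_2,b_2)$, and let $c_{i,j}$ be given by \eqref{eq:series} with $r=2$. Then
   $$H_Z(i,j)=\min\{c_{i,j},\ a_1b_2+a_2b_1\}\qquad\text{for all } i,j\geq0 .$$
\end{corollary}
\begin{proof}
   The scheme $Z$ consists of $a_1b_2+a_2b_1$ reduced points. The function $H_Z$ does not
   change when $i$ or $j$ grows beyond this number, so it is constant for general $Z$ and we
   may fix $(i,j)$. The Koszul resolution of $\cali_Z$ gives
   $H_Z(i,j)=c_{i,j}-\dim\ker\delta$, where $\delta$ is, up to sign, the map of Theorem A for
   $(m,n)=(i-a_1-a_2,\,j-b_1-b_2)$. If $\delta$ is injective, then
   $H_Z(i,j)=c_{i,j}\leq\deg Z$. Otherwise $\delta$ is surjective and $H^2(\calo(m,n))=0$.
   Then $H^1(\cali_Z(i,j))=0$, and so $H_Z(i,j)=\deg Z<c_{i,j}$.
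\end{proof}

\section{The Hilbert series results}
   The following observation takes care of the truncation.

\begin{lemma}\label{lem:trunc}
   If $h_{k,l}=\max\{c_{k,l},0\}$ for all $0\leq k\leq i$ and $0\leq l\leq j$, then
   $h_{i,j}=c^+_{i,j}$.
\end{lemma}
\begin{proof}
   This is clear if all these $c_{k,l}$ are positive. Otherwise $I$ contains $R_{k,l}$ for
   some $k\leq i$ and $l\leq j$, and then it contains $R_{i,j}$.
\end{proof}

   The three assertions of Theorem B are obtained as follows.
   \begin{center}
   \begin{tabular}{rcl}
      Theorem \ref{thm:three} & gives & part a), and part b) for $r\leq3$,\\
      Theorem \ref{thm:equal} & gives & part b) for $r\geq 4$,\\
      Proposition \ref{prop:counter} & gives & the failure for $r\geq4$.
   \end{tabular}
   \end{center}

\subsection{Proof of Theorem B a)}
   The passage from syzygies to first cohomology in the next proof is the one used in
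   \cite{CDS07,BDS21}. Together with Lemma \ref{lem:trunc}, the statement implies part a).

\begin{theorem}\label{thm:three}
   For $r\leq3$ general forms of arbitrary bidegrees we have $h_{i,j}=\max\{c_{i,j},0\}$ for
   all $i,j\geq0$.
\end{theorem}
\begin{proof}
   At most two general forms are a regular sequence, and then $h_{i,j}=c_{i,j}$. Three general
   forms have no common zero on $\P^1\times\P^1$. Their Koszul complex, twisted by
   $\calo(i,j)$, is therefore an exact complex of sheaves. It splits into
   $$0\to\calk_3\to\calk_2\to\cale\to0\qquad\text{and}\qquad
     0\to\cale\to\calk_1\to\calo(i,j)\to0,$$
   where $\calk_3=\calo(i-\sum a_k,\,j-\sum b_k)$. Up to signs, the induced map
   $\delta:H^1(\calk_3)\to H^1(\calk_2)$ is the map of Theorem A. The two sequences give
   \begin{align*}
      h_{i,j}&=h^0(\calo(i,j))-h^0(\calk_1)+h^0(\cale)\\
             &=h^0(\calo(i,j))-h^0(\calk_1)+h^0(\calk_2)-h^0(\calk_3)+\dim\ker\delta
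              \;=\;c_{i,j}+\dim\ker\delta .
   \end{align*}
   If $\delta$ is injective, then $h_{i,j}=c_{i,j}$. Otherwise $\delta$ is surjective by
   Theorem A, and $H^2(\calk_3)=0$ because $H^1(\calk_3)\neq0$. Hence $H^1(\cale)=0$. This
   gives $h_{i,j}=0$ and $c_{i,j}=-\dim\ker\delta<0$.
\end{proof}

\begin{remark}
   The space $\ker\delta$ is the first Koszul homology of $f_1,f_2,f_3$ in bidegree $(i,j)$.
   So the syzygies of three general forms in this bidegree, taken modulo the Koszul ones,
   form a space of dimension $\max\{-c_{i,j},0\}$.
\end{remark}

\subsection{Proof of Theorem B b)}
   We now combine the Transfer Algorithm with Proposition \ref{prop:core}. The notation is that
   of Definition \ref{def:full}.

\begin{proposition}\label{prop:full}
   If $P\geq2p$, then every sequence $\bq$ is full.
\end{proposition}
\begin{proof}
   By Corollary \ref{cor:transfer} we may assume that $\bq=(Q,\dots,Q,h)$, with $n$ entries
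   equal to $Q$ and $0\leq h<Q$. For the first $n$ forms we take monomials $x^\alpha$ with
   $0\leq\alpha\leq P-p$. Such a monomial contributes the span of the block
   $[\alpha,\alpha+p)\times[0,Q)$.

   \smallskip\noindent\textbf{Case 1.} Assume that $np\geq P$. Then $n$ blocks can cover
   $[0,P)\times[0,Q)$, so $\rho(\bq)=PQ$.

   \smallskip\noindent\textbf{Case 2.} Assume that $(n+1)p\leq P$. The forms
   $1,x^p,\dots,x^{np}$ contribute disjoint sets of monomials, so $\rho(\bq)=p\,|\bq|$.

   \smallskip\noindent\textbf{Case 3.} Assume that $P=np+w$ with $0<w<p$. Then $n\geq2$. We use
   the $n$ monomials
   $$1,\ x^{p+w},\ x^{2p+w},\ \dots,\ x^{(n-1)p+w}.$$
   Their blocks are disjoint and cover all of $[0,P)\times[0,Q)$ except for the window
   $W=[p,p+w)\times[0,Q)$. If $h=0$, we are done. If $h>0$, we apply
   Proposition \ref{prop:core} with the roles of $x$ and $y$ exchanged. It provides a form $f'$
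   of bidegree $(p-w,Q-h)$ such that
   $$M_{f'}\bigl([w-p,w)\times[0,h),\ [0,w)\times[0,Q)\bigr)$$
   has maximal rank. For $f=x^wf'$, the map $M_f([0,p)\times[0,h),W)$ has the same matrix. The
   degree of $f$ in $x$ is at most $p\leq P-p$, so $f$ can serve as the last form. We obtain
   $$\rho(\bq)\geq npQ+\min\{ph,wQ\}=\min\{p\,|\bq|,\,PQ\},$$
   as required.
\end{proof}

\begin{corollary}\label{cor:strip}
   Let $f_1,\dots,f_r$ be general forms of bidegrees $(a,b_1),\dots,(a,b_r)$. Then the map
   \eqref{eq:mult} has maximal rank for all $0\leq i<2a$ and all $j\geq0$.
\end{corollary}
\begin{proof}
   For $i<a$ the source is zero. For $a\leq i<2a$ put $p=i-a+1$, $P=i+1$, $Q=j+1$ and
   $q_k=\max\{j-b_k+1,0\}$. Then $P=a+p\geq2p$, and the rank of \eqref{eq:mult} is $\rho(\bq)$.
\end{proof}

\begin{remark}\label{rem:six}
   In Example \ref{ex:six} we are in Case 3, with $n=2$, $w=2$ and $h=6$. The monomials $1$ and
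   $x^5$ account for $54$ of the $72$ dimensions. The last form carries a $3\times6$ rectangle
   isomorphically onto the $2\times9$ window.
\end{remark}

\begin{theorem}\label{thm:equal}
   Let $f_1,\dots,f_r$ be $r\geq4$ general forms of bidegree $(a,b)$, with $a,b\geq1$. Then the
   map \eqref{eq:mult} has maximal rank and $h_{i,j}=c^+_{i,j}$ for all $i,j\geq0$.
\end{theorem}
\begin{proof}
   Assume first that $i<2a$ or $j<2b$. Then \eqref{eq:mult} has maximal rank by
   Corollary \ref{cor:strip}, applied to one of the two factors. In this range only the terms
   $1-rs^at^b$ of the numerator in \eqref{eq:series} contribute, so
   $$c_{i,j}=\dim R_{i,j}-r\dim R_{i-a,\,j-b}\qquad\text{and}\qquad h_{i,j}=\max\{c_{i,j},0\}.$$
   The range is closed under decreasing $i$ and $j$. Hence Lemma \ref{lem:trunc} gives
   $h_{i,j}=c^+_{i,j}$.

   In particular $c_{2a-1,2b-1}=(4-r)ab\leq0$ and $h_{2a-1,2b-1}=0$. So for $i\geq2a$ and
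   $j\geq2b$ the map \eqref{eq:mult} is surjective, and $h_{i,j}=0=c^+_{i,j}$.
\end{proof}

\subsection{Four forms of unequal bidegrees}
   We finish by showing that the hypotheses in a) and b) cannot both be dropped.

\begin{proposition}\label{prop:counter}
   Let $f_1,f_2,f_3$ be any forms of bidegree $(3,1)$ and let $f_4$ be any form of bidegree
   $(1,11)$. Then $c_{3,17}=0$, but $h_{3,17}\geq1$.
\end{proposition}
\begin{proof}
   In bidegree $(3,17)$ the map \eqref{eq:mult} is
   $R_{0,16}^{\,3}\oplus R_{2,6}\to R_{3,17}$, and
   $$c_{3,17}=4\cdot18-3\cdot17-3\cdot7=0.$$
   The source and the target both have dimension $72$, so it suffices to find a non-zero element
   of the kernel. Consider the linear system
   $$x_0\,g=\sum_{k=1}^3u_kf_k,\qquad x_1\,g=\sum_{k=1}^3v_kf_k,
     \qquad\text{with } g\in R_{2,6},\quad u_k,v_k\in R_{0,5}.$$
   It has $21+36=57$ unknowns and $2\dim R_{3,6}=56$ equations, so it has a non-zero solution.
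   If $g=0$, then $(u_k)$ or $(v_k)$ is a non-zero syzygy of $f_1,f_2,f_3$, and we multiply it by
   $y_0^{11}$. If $g\neq0$, we write $f_4=x_0\varphi_0+x_1\varphi_1$ with
   $\varphi_0,\varphi_1\in R_{0,11}$. Then
   $$g\,f_4=\sum_{k=1}^3(\varphi_0u_k+\varphi_1v_k)\,f_k$$
   is the required relation.
\end{proof}

   Further forms of bidegree $(4,1)$ change neither $c_{3,17}$ nor $h_{3,17}$. Hence the
   Conjecture fails for every $r\geq4$, and the proof of Theorem B is complete.

\end{document}
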